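\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\reu}{\mathbb{R}^{n+1}_+}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{\bf Prescribing the Poisson kernel of elliptic operators with $t$-independent bounded measurable coefficients on $\reu$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We prove a converse to the theorem of Jerison and Kenig on elliptic measure. In every dimension, each weight on $\rn$ whose logarithm has small BMO norm is exactly the Poisson kernel of a real symmetric elliptic operator in $\reu$ with $t$-independent coefficients. The corresponding converse for the Laplacian above a Lipschitz graph holds up to bounded factors when $n=1$, but fails for every $n\ge2$. Thus there are $t$-independent operators, arbitrarily close to the Laplacian, whose elliptic measure is not comparable to the projected harmonic measure of any Lipschitz graph. We also show that the logarithm of the Poisson kernel is a BMO-valued holomorphic function of the coefficients, near every real symmetric matrix.

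\tableofcontents

\section{Introduction}

Let $L:=-\dv(A\nabla)$ in $\reu:=\{(x,t)\in\rn\times(0,\infty)\}$, $n\ge1$. Here $A=A(x)$ is a measurable, $t$-independent, possibly complex $(n+1)\times(n+1)$ matrix such that, for some $\gamma\in(0,1]$,
\begin{equation}\label{ell}
\re\langle A(x)\xi,\xi\rangle\ge\gamma|\xi|^2\quad(\xi\in\mathbb C^{n+1}),\qquad \|A\|_{\infty}\le\gamma^{-1}.
\end{equation}
If $A$ is real, then $L$ has a positive solution $h_A$ that vanishes on the boundary, unique up to a constant factor. Its conormal derivative is the Radon measure $\omega_A$ given by
\begin{equation}\label{omega}
\int_{\rn}F(x,0)\,d\omega_A(x)=-\iint_{\reu}A\nabla h_A\cdot\nabla F,\qquad F\in C_0^\infty(\R^{n+1}).
\end{equation}
This is the elliptic measure, with pole at infinity, of the transpose of $L$. It has a density $k_A\in A_\infty$, which we call the \emph{Poisson kernel} of $A$. Absolute continuity is due to Jerison and Kenig \cite{JK} for symmetric $A$, in which case $k_A$ belongs to the reverse H\"older class $RH_2$. The non-symmetric case is in \cite{KKPT} for $n=1$ and in \cite{HKMP1} in general.

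The model example comes from a Lipschitz function $\varphi:\rn\to\R$. The map $(x,t)\mapsto(x,t+\varphi(x))$ pulls back the Laplacian above the graph of $\varphi$ to the operator with matrix
\begin{equation}\label{graph}
A_\varphi:=\begin{pmatrix} I&-\nabla\varphi\\ -(\nabla\varphi)^T&1+|\nabla\varphi|^2\end{pmatrix}.
\end{equation}
Then $\omega_{A_\varphi}$ is the vertical projection of harmonic measure, and $k_{A_\varphi}\in RH_2$ is Dahlberg's theorem \cite{D}.

Hofmann and Zhang \cite{HZ} extended the commutator estimates of \cite{KLS} for the Dirichlet-to-Neumann map from the Laplacian in Lipschitz domains to all $t$-independent matrices with
\begin{equation}\label{near}
\|A-A_0\|_\infty<\epsilon,\qquad A_0\ \text{real, symmetric and $t$-independent},
\end{equation}
where $A_0$ satisfies \eqref{ell} and $\epsilon=\epsilon(n,\gamma)$. Their proofs use $L^2$ solvability and an Agmon--Miranda maximum principle, which are both bounds on the size of the Poisson kernel or of its complex counterpart. We ask the converse questions. Which weights occur as Poisson kernels? Do the $t$-independent operators produce any that the examples \eqref{graph} do not?

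Our main results are the following. We call two weights \emph{comparable} if their quotient is bounded above and below.

\begin{theorem}\label{T1}
Let $n\ge1$. There are constants $\epsilon_0>0$ and $C$, depending only on $n$, with the following properties.
\begin{itemize}
\item[(i)] If $\phi$ is real and $\|\phi\|_{\BMO}\le\epsilon_0$, then there is a real symmetric $t$-independent matrix $A$ such that, with a suitable normalization of $h_A$,
\[
k_A=e^{\phi}\ \text{ a.e.},\qquad \|A-I\|_\infty\le C\|\phi\|_{\BMO}.
\]
\item[(ii)] If $\phi,\phi^*$ are real and $\kappa:=\|\phi\|_{\BMO}+\|\phi^*\|_{\BMO}\le\epsilon_0$, then there is a real $t$-independent matrix $A$, with $\|A-I\|_\infty\le C\kappa$, such that $k_A=e^\phi$ and $k_{A^T}$ is comparable to $e^{\phi^*}$.
\end{itemize}
\end{theorem}

Since the logarithm of an $A_\infty$ weight lies in BMO, we obtain a characterization: \emph{a real function $\phi$ belongs to BMO if and only if, for some $s>0$, $e^{s\phi}$ is the Poisson kernel of a real symmetric $t$-independent matrix.} Also, by the theorem of Garnett and Jones \cite{GJ} on the distance in BMO to $L^\infty$, there is $N=N(n)$ such that every weight $w$ with $w^N\in A_2$ is comparable to such a kernel. No bound on the $A_2$ constant is needed.

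For Lipschitz graphs, the answer depends on the dimension.

\begin{theorem}\label{T2}
\begin{itemize}
\item[(i)] Let $n\ge2$. There is a weight $w\in A_1(\rn)$ such that no power $w^s$, $s\ne0$, is comparable to $k_{A_\varphi}$ for any Lipschitz function $\varphi$, whatever its Lipschitz constant. Consequently, there are real symmetric $t$-independent matrices $A$, with $\|A-I\|_\infty$ as small as we please, for which $k_A$ is comparable to no $k_{A_\varphi}$.
\item[(ii)] Let $n=1$. If $\phi$ is real and $\|\phi\|_{\BMO}$ is small enough, then $e^\phi$ is comparable to $k_{A_\varphi}$ for some $\varphi$ with $\|\varphi'\|_\infty\le C\|\phi\|_{\BMO}$.
\end{itemize}
\end{theorem}

In (i), for small $s$, the weight $w^s$ and its reciprocal satisfy reverse H\"older inequalities with exponents as large as we like. So, for $n\ge2$, the projected harmonic measure of a Lipschitz graph obeys a constraint that no Muckenhoupt or reverse H\"older condition detects. General $t$-independent operators are free of this constraint.

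The existence statements rest on the following theorem, valid in the whole class \eqref{near}.

\begin{theorem}\label{T3}
Let $A_0$ be real, symmetric and $t$-independent, and satisfy \eqref{ell}. There are $\epsilon>0$ and $C$, depending only on $n$ and $\gamma$, with the following property. For each complex $t$-independent $A$ with $\|A-A_0\|_\infty<\epsilon$, there is a solution $h_A$ of $Lh_A=0$, vanishing on the boundary and positive when $A$ is real, such that \eqref{omega} holds with
\[
d\omega_A=e^{\Phi(A)}k_{A_0}\,dx,\qquad \|\Phi(A)\|_{\BMO}\le C\|A-A_0\|_\infty .
\]
The map $A\mapsto\Phi(A)$ is holomorphic from this ball of $L^\infty$ into BMO, and $\Phi(A)$ is real when $A$ is real.
\end{theorem}

In particular, the complex Poisson kernel vanishes almost nowhere, and the linear bound in Theorem \ref{T1}(i) is of the right order. Joining two matrices by a segment, we also get $\|\log k_A-\log k_{A'}\|_{\BMO}\le C\|A-A'\|_\infty$ for all real symmetric $A,A'$ satisfying \eqref{ell}.

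In the plane, conformal mapping links these questions to the Helson--Szeg\H{o} theorem \cite{HS,K1}, and analytic dependence of the conformal map on the curve goes back to Coifman and Meyer \cite{CM}. Measures on the line can be prescribed by quasiconformal extension, at the price of $t$-dependent coefficients \cite{CFK,FKP}. In higher dimensions, Jerison \cite{J} prescribed the Gauss image of harmonic measure on convex domains. Under small Carleson conditions on the coefficients, the direct implication, that $\log k$ is small in BMO, is studied in \cite{BTZ,BES,DLM}. We know of no earlier result that prescribes the Poisson kernel in the $t$-independent class when $n\ge2$.

Theorem \ref{T1} is a nonlinear form of the Fefferman--Stein decomposition \cite{FS}. Indeed, we shall see that the differential of $\Phi$ at the identity is
\[
B\longmapsto B_{n+1,n+1}+\sum_{j=1}^nR_jB_{j,n+1},
\]
where the $R_j$ are the Riesz transforms. For a graph, the vector field $(B_{j,n+1})_{j\le n}$ must be a gradient. The obstruction in Theorem \ref{T2} comes from Preiss' discovery \cite{P} of null sets that contain a point of differentiability of every Lipschitz function, in the sharp form of Dymond and Maleva \cite{DM}.

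\begin{remark}
Theorem \ref{T1} does not describe all Poisson kernels. For $n\ge2$, we do not determine which weights occur when $\log w$ is far from $L^\infty$ in BMO. For $n=1$ and symmetric matrices, the complete answer follows from \cite{HS}; see Remark \ref{Rplane}.
\end{remark}

Section 2 collects known results and two elementary lemmas. In Section 3 we construct complex Poisson kernels and prove Theorem \ref{T3}. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5.

\section{Preliminaries}

We write $a\lesssim b$ if $a\le Cb$ with $C=C(n,\gamma)$, and $a\approx b$ if also $b\lesssim a$. The dot product is bilinear. Elements of BMO are taken modulo constants. We set
\[
\Delta(x,r):=\{y\in\rn:|x-y|<r\},\qquad T(x,r):=B((x,0),r)\cap\reu,\qquad \|F\|_{x,r}:=\|F\|_{L^2(T(x,r))}.
\]
We put $\Lambda:=(-\Delta_x)^{1/2}$, the Dirichlet-to-Neumann map of the Laplacian, and $R_j:=\partial_j\Lambda^{-1}$.

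A \emph{null solution} for $A$ in $T(x,r)$ is a weak solution $u\in W^{1,2}(T(x,r))$ of $\dv A\nabla u=0$ with zero trace on $\Delta(x,r)$. A null solution in $\reu$ is one in every $T(x,r)$. Such functions satisfy the boundary Caccioppoli inequality, and Poincar\'e's inequality $\|u\|_{x,r}\lesssim r\|\nabla u\|_{x,r}$.

Let $A_0$ be real and symmetric. Write $h_0,\omega_0,k_0$ for $h_{A_0},\omega_{A_0},k_{A_0}$, normalized by $h_0(0,1)=1$, and set $H(x,r):=\|\nabla h_0\|_{x,r}$. We recall the following standard estimates; see \cite{CFMS} and \cite[Chapter 1]{K2}. First,
\begin{equation}\label{cfms}
\omega_0(\Delta(x,r))\approx r^{n-1}h_0(x,r)\approx r^{(n-1)/2}H(x,r),\qquad H(x,2r)\lesssim H(x,r).
\end{equation}
Second, there is $\alpha=\alpha(n,\gamma)>0$ such that every complex-valued null solution $v$ for $A_0$ in $T(x,r)$ satisfies the boundary Harnack estimate
\begin{equation}\label{bhp}
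\left|\frac{v(X)}{h_0(X)}-\frac{v(Y)}{h_0(Y)}\right|\lesssim\left(\frac{|X-Y|}{r}\right)^{\alpha}\frac{\|\nabla v\|_{x,r}}{H(x,r)},\qquad X,Y\in T(x,3r/4).
\end{equation}
Third, $k_0\in RH_2$ by \cite{JK}, so $k_0\in A_p$ for some $p=p(n,\gamma)$. That is, for all surface balls $\Delta$ and all $g\ge0$,
\begin{equation}\label{Ap}
\left(\frac1{|\Delta|}\int_\Delta g^{1/p}\,dy\right)^{p}\lesssim\frac1{\omega_0(\Delta)}\int_\Delta g\,d\omega_0 .
\end{equation}

We shall use three published theorems. The first combines solvability of the $L^2$ Dirichlet and Regularity problems with the fact that their solutions agree for smooth data. It is recorded in \cite[Theorem 2.2 and Remark 3]{HZ}; see \cite[Theorem 1.14]{AAAHK} and \cite{AAH} for solvability, and \cite{AMM,HKMP2} for compatibility.

\begin{theorem}\label{solv}
Suppose that \eqref{near} holds with $\epsilon=\epsilon(n,\gamma)$ small enough. For each $f\in C_0^\infty(\rn)$ there is a solution $u$ of $\dv A\nabla u=0$ in $\reu$, belonging to $W^{1,2}(T(0,R))$ for every $R$, with trace $f$, such that
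\[
\sup_{t>0}\|u(\cdot,t)\|_{L^2(\rn)}\lesssim\|f\|_{L^2(\rn)} .
\]
\end{theorem}

\begin{theorem}[\cite{FS}]\label{FSthm}
Every real $\phi\in\BMO(\rn)$ can be written as $\phi=a+\sum_{j=1}^nR_jb_j$, with real $a,b_j$ and $\|a\|_\infty+\sum_j\|b_j\|_\infty\le C_n\|\phi\|_{\BMO}$.
\end{theorem}

\begin{theorem}[\cite{DM}]\label{UDS}
For $n\ge2$ there is a compact set $S\subset\rn$, of upper Minkowski dimension one, such that every Lipschitz function $\rn\to\R$ is differentiable at some point of $S$.
\end{theorem}

The next lemma is a form of the Borel--Carath\'eodory inequality.

\begin{lemma}\label{BC}
If $G$ is holomorphic near the closed unit disc and $G(0)=0$, then
\[
|G(\zeta)|\le 8|\zeta|\,\frac1{2\pi}\int_0^{2\pi}\big(\re G(e^{i\tau})\big)_+\,d\tau,\qquad|\zeta|\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
The function $\re G$ has mean zero on the circle. Hence the mean of $|\re G|$ is twice that of $(\re G)_+$, and the Schwarz formula reads
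$G(\zeta)=\frac1{2\pi}\int_0^{2\pi}\frac{2\zeta}{e^{i\tau}-\zeta}\re G(e^{i\tau})\,d\tau$.
\end{proof}

Finally, we record Graves' open mapping theorem \cite{G}. It does not require a linear right inverse.

\begin{lemma}\label{graves}
Let $X,Y$ be real Banach spaces, and let $\mathcal T:X\to Y$ be bounded and linear. Suppose that each $y\in Y$ has a preimage of norm at most $M\|y\|$. Let $\mathcal G$ map $\{\|x\|\le\rho\}$ into $Y$, with $\mathcal G(0)=0$, and suppose that $\mathcal G-\mathcal T$ has Lipschitz constant at most $1/(2M)$. Then each $y$ with $\|y\|\le\rho/(2M)$ equals $\mathcal G(x)$ for some $x$ with $\|x\|\le2M\|y\|$.
\end{lemma}

\begin{proof}
Put $x_0=0$ and $x_{j+1}=x_j+z_j$, where $\mathcal Tz_j=y-\mathcal G(x_j)$ and $\|z_j\|\le M\|y-\mathcal G(x_j)\|$. Then
\[
y-\mathcal G(x_{j+1})=(\mathcal G-\mathcal T)(x_j)-(\mathcal G-\mathcal T)(x_{j+1}).
\]
By induction, $\|y-\mathcal G(x_j)\|\le2^{-j}\|y\|$ and $\sum_{i\le j}\|z_i\|\le2M\|y\|\le\rho$. Take $x=\lim x_j$.
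\end{proof}

\section{Complex Poisson kernels, and the proof of Theorem 1.3}

Complex equations have no positive solutions to start from. We replace positivity by the property of being close to a nonzero multiple of $h_0$ at every location and scale. This property propagates by an iteration of Campanato type, as in Auscher's proof \cite{A} of interior H\"older estimates for complex perturbations.

For $u\in W^{1,2}(T(x,r))$, define
\[
\lambda_u(x,r):=\frac1{H(x,r)^2}\iint_{T(x,r)}\nabla u\cdot\nabla h_0,\qquad
e_u(x,r):=\min_{\lambda\in\mathbb C}\frac{\|\nabla(u-\lambda h_0)\|_{x,r}}{H(x,r)} .
\]
The minimum is attained at $\lambda_u(x,r)$, and $\|\nabla u\|_{x,r}\le(|\lambda_u|+e_u)H$ at $(x,r)$. We say that $u$ is \emph{$\delta$-flat at $(x,r)$} if
\[
\lambda_u(x,r)\ne0\quad\text{and}\quad e_u(x,r)\le\delta|\lambda_u(x,r)|.
\]

\begin{lemma}\label{flat}
There are $\theta\in(0,1/8]$ and $C_1\ge1$, depending only on $n,\gamma$, with the following property. Let $0<\delta\le1/(4C_1)$ and $\|A-A_0\|_\infty\le\delta/(16C_1)$. Let $u$ be a null solution for $A$ in $T(x,r)$, and let $|y-x|\le r/2$.
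\begin{itemize}
\item[(a)] If $u$ is $\delta$-flat at $(x,r)$, then it is $\delta$-flat at $(y,\theta r)$, and $\big|\lambda_u(y,\theta r)/\lambda_u(x,r)-1\big|\le\frac14$.
\item[(b)] If $u$ is not $\delta$-flat at $(x,r)$, then $e_u(y,\theta r)\le\frac14e_u(x,r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\lambda,e,H$ for the values at $(x,r)$, and put $\sigma:=\|A-A_0\|_\infty$. Let $v$ solve $\dv A_0\nabla v=0$ in $T(x,r)$, with $u-v\in W_0^{1,2}(T(x,r))$. The energy estimate gives
\begin{equation}\label{energy}
\|\nabla(u-v)\|_{x,r}\lesssim\sigma\|\nabla u\|_{x,r}\le\sigma(|\lambda|+e)H .
\end{equation}
So $v-\lambda h_0$ is a null solution for $A_0$, and $\|\nabla(v-\lambda h_0)\|_{x,r}\lesssim EH$, where $E:=e+\sigma(|\lambda|+e)$. For $\theta\le1/8$ we have $T(y,2\theta r)\subset T(x,3r/4)$. By \eqref{bhp}, there is $\lambda'\in\mathbb C$ with
\[
|v-\lambda'h_0|\lesssim\theta^\alpha E\,h_0\quad\text{in }T(y,2\theta r).
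\]
Apply Caccioppoli's inequality to $v-\lambda'h_0$ and Poincar\'e's inequality to $h_0$. With \eqref{cfms}, this yields $\|\nabla(v-\lambda'h_0)\|_{y,\theta r}\lesssim\theta^\alpha E\,H(y,\theta r)$. Since $H\le C_\theta H(y,\theta r)$, we deduce from \eqref{energy} that
\[
e_u(y,\theta r)\le C\theta^\alpha e+C_\theta\,\sigma(|\lambda|+e).
\]
Also
\[
|\lambda_u(y,\theta r)-\lambda|\le\frac{\|\nabla(u-\lambda h_0)\|_{y,\theta r}}{H(y,\theta r)}\le C_\theta\, e .
\]
Fix $\theta$ so that $C\theta^\alpha\le1/8$, and let $C_1\ge1$ bound the constants $C_\theta$.

In case (a), we get $e_u(y,\theta r)\le\delta|\lambda|/4$ and $|\lambda_u(y,\theta r)-\lambda|\le|\lambda|/4$, which proves the assertion. In case (b), $|\lambda|\le e/\delta$, so $e_u(y,\theta r)\le e/8+2C_1\sigma e/\delta\le e/4$.
\end{proof}

\begin{proposition}\label{exist}
Let $0<\delta\le1/(4C_1)$. There is $\epsilon_1=\epsilon_1(\delta,n,\gamma)\in(0,\delta]$ such that, for each $A$ in $\mathcal U:=\{\|A-A_0\|_\infty<\epsilon_1\}$, there is a null solution $h_A$ in $\reu$ with the following properties.
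\begin{itemize}
\item[(i)] For each $R\ge1$, the map $A\mapsto h_A\in W^{1,2}(T(0,R))$ is holomorphic, and $\|\nabla h_A\|_{0,R}\lesssim R^N$ with $N=N(n,\gamma)$.
\item[(ii)] $h_A$ is $\delta$-flat at $(x,\theta^k)$ for all $x\in\rn$ and $k\in\mathbb Z$.
\item[(iii)] $h_A>0$ if $A$ is real, and $h_A=h_0$ if $A=A_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $r_j:=\theta^{-j}$. For $J\ge0$, let $u_J$ solve $\dv A\nabla u_J=0$ in $T(0,r_J)$, with $u_J-h_0\in W_0^{1,2}(T(0,r_J))$. The Lax--Milgram solution depends holomorphically on $A$, and
\[
\|\nabla(u_J-h_0)\|_{0,r_J}\lesssim\epsilon_1H(0,r_J).
\]
If $\epsilon_1$ is small, Lemma \ref{flat} applies, $|\lambda_{u_J}(0,r_J)-1|\le1/2$, and $u_J$ is $\delta$-flat at $(0,r_J)$. By part (a) of the lemma, $u_J$ is $\delta$-flat at $(0,r_j)$ for $0\le j\le J$. Therefore $v_J:=u_J/\lambda_{u_J}(0,1)$ is well defined and holomorphic in $A$, and
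\begin{equation}\label{growth}
(4/5)^j\le|\lambda_{v_J}(0,r_j)|\le(4/3)^j,\qquad 0\le j\le J .
\end{equation}

Let $K>J$ and $v:=v_K-v_J$. This is a null solution in $T(0,r_J)$ with $\lambda_v(0,1)=0$. By part (a), it is $\delta$-flat at none of the points $(0,r_j)$, $0\le j\le J$. Since $e_v(0,r_J)\le2(4/3)^J$, part (b) gives
\[
\delta|\lambda_v(0,r_j)|\le e_v(0,r_j)\le2\cdot4^{j}\,3^{-J},\qquad0\le j\le J .
\]
Hence $v_J$ converges in each $W^{1,2}(T(0,r_j))$, uniformly for $A\in\mathcal U$. The limit $h_A$ is a null solution in $\reu$ and is holomorphic in $A$. It satisfies \eqref{growth}, and it is $\delta$-flat at $(0,r_j)$, for every $j\ge0$. With \eqref{cfms}, this proves (i).

Given $x$ and $k$, choose $j$ with $|x|\le r_j/2$ and $\theta r_j\ge\theta^k$. Part (a) of the lemma shows that $h_A$ is $\delta$-flat at $(x,\theta r_j)$. Repeated use of (a), with center $x$, then gives (ii).

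If $A$ is real, then $u_J\ge0$ by the maximum principle, and $\lambda_{u_J}(0,1)>0$ by (a). So $h_A$ is nonnegative and nontrivial, hence positive. If $A=A_0$, then $v_J=h_0$ for all $J$.
\end{proof}

For $f\in C_0^\infty(\rn)$, set
\[
\langle\omega_A,f\rangle:=-\iint_{\reu}A\nabla h_A\cdot\nabla F,
\]
where $F\in W^{1,2}(\reu)$ has bounded support and trace $f$. The choice of $F$ is immaterial, since $h_A$ is a solution. Fix $\psi\in C_0^\infty(B(0,1))$, where $B(0,1)\subset\R^{n+1}$, with $0\le\psi\le1$ and $\psi=1$ on $B(0,1/2)$. Put $\psi_{x,r}(X):=\psi\big((X-(x,0))/r\big)$, use the same symbol for its trace, and define
\[
m_A(x,r):=\frac{\langle\omega_A,\psi_{x,r}\rangle}{\int\psi_{x,r}\,d\omega_0}.
\]

\begin{lemma}\label{kernel}
We can fix $\delta$ and $\epsilon_1$, depending only on $n,\gamma$, so that the following holds for $A\in\mathcal U$. The function $m_A$ has no zeros. The distribution $\omega_A$ is a function $k_A\in L^2_{\rm loc}(\rn)$, and for all $x,r$,
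\begin{align}
\|k_A\|_{L^2(\Delta(x,2r))}&\lesssim r^{-1/2}\|\nabla h_A\|_{x,8r},\label{L2}\\
\int_{\Delta(x,2r)}|k_A|\,dy&\lesssim|m_A(x,r)|\,\omega_0(\Delta(x,r)).\label{L1}
\end{align}
\end{lemma}

\begin{proof}
Choose $k$ with $8r\le\theta^k<8r/\theta$, and put $\lambda:=\lambda_{h_A}(x,\theta^k)\ne0$. By flatness and \eqref{cfms},
\[
\|\nabla(h_A-\lambda h_0)\|_{x,8r}\lesssim\delta|\lambda|H(x,r).
\]
As $\epsilon_1\le\delta$, it follows that $\|A\nabla h_A-\lambda A_0\nabla h_0\|_{x,r}\lesssim\delta|\lambda|H(x,r)$. Now $\|\nabla\psi_{x,r}\|_{L^2}\lesssim r^{(n-1)/2}$ and $\int\psi_{x,r}\,d\omega_0\approx r^{(n-1)/2}H(x,r)$. Hence $|m_A(x,r)-\lambda|\le C\delta|\lambda|$. We fix $\delta$ so that $C\delta\le1/2$. Then
\begin{equation}\label{mbound}
m_A(x,r)\neq0,\qquad\|\nabla h_A\|_{x,8r}\lesssim|m_A(x,r)|\,H(x,r).
\end{equation}

Decrease $\epsilon_1$, if needed, so that Theorem \ref{solv} applies to $A^T$. Let $f\in C_0^\infty(\Delta(x,2r))$, and let $u$ be the corresponding solution of $\dv A^T\nabla u=0$. Then $\|u\|_{x,5r}\lesssim r^{1/2}\|f\|_2$. Take $\eta\in C_0^\infty(B((x,0),4r))$, equal to $1$ on $B((x,0),3r)$, with $|\nabla\eta|\lesssim1/r$. Testing the equation for $u$ with $\eta h_A$ gives $\iint A\nabla(\eta h_A)\cdot\nabla u=0$. Therefore
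\[
\langle\omega_A,f\rangle=-\iint A\nabla h_A\cdot\nabla(\eta u)
=\iint\big(h_A\,A\nabla\eta\cdot\nabla u-u\,A\nabla h_A\cdot\nabla\eta\big).
\]
The trace of $u$ vanishes outside $\Delta(x,2r)$. By Caccioppoli's inequality, the $L^2$ norm of $\nabla u$ on the support of $\nabla\eta$ is at most $Cr^{-1}\|u\|_{x,5r}$. Using also Poincar\'e's inequality for $h_A$, we find
\[
|\langle\omega_A,f\rangle|\lesssim r^{-1}\|u\|_{x,5r}\|\nabla h_A\|_{x,8r}\lesssim r^{-1/2}\|f\|_2\,\|\nabla h_A\|_{x,8r}.
\]
This proves \eqref{L2}. Estimate \eqref{L1} follows from Cauchy--Schwarz, \eqref{mbound} and \eqref{cfms}.
\end{proof}

Estimate \eqref{L1} is the dual form of an Agmon--Miranda maximum principle, such as \cite[Proposition 4.5]{HZ}. It bounds the kernel only from above. Because it holds on a complex ball, it will give a two-sided bound for the logarithm. This use of a complex parameter is in the spirit of \cite{CRW}.

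\begin{proof}[Proof of Theorem \ref{T3}]
The function $(A,x,r)\mapsto m_A(x,r)$ is continuous and zero-free on the convex set $\mathcal U\times\rn\times(0,\infty)$. It is holomorphic in $A$, and $m_{A_0}\equiv1$. So it has a unique continuous logarithm $\ell_A(x,r)$ with $\ell_{A_0}\equiv0$. This logarithm is holomorphic in $A$, and real when $A$ is real.

Fix $\Delta=\Delta(x,r)$ and $0<s\le r$, and set
\[
G(A,y):=\ell_A(y,s)-\ell_A(x,r),\qquad y\in\Delta .
\]
Since $\omega_0$ is doubling, $|m_A(y,s)|\lesssim\omega_0(\Delta(y,s))^{-1}\int_{\Delta(y,s)}|k_A|$. By Fubini's theorem, doubling and \eqref{L1},
\[
\int_\Delta|m_A(y,s)|\,d\omega_0(y)\lesssim\int_{\Delta(x,2r)}|k_A|\lesssim|m_A(x,r)|\,\omega_0(\Delta).
\]
We have $e^{\re G(A,y)}=|m_A(y,s)|/|m_A(x,r)|$ and $z_+^2\le C_pe^{z/p}$ for real $z$. Thus \eqref{Ap} gives
\begin{equation}\label{onesided}
\frac1{|\Delta|}\int_\Delta\big(\re G(A,y)\big)_+^2\,dy\lesssim1,\qquad A\in\mathcal U .
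\end{equation}
Let $\epsilon:=\epsilon_1/4$. Write any $A$ with $\|A-A_0\|_\infty<\epsilon$ as $A_0+\zeta B$, where $\|B\|_\infty=\epsilon_1/2$ and $|\zeta|<1/2$. Apply Lemma \ref{BC} to $\zeta\mapsto G(A_0+\zeta B,y)$. Square the result, use Jensen's inequality, and integrate in $y$. By \eqref{onesided},
\begin{equation}\label{key}
\frac1{|\Delta|}\int_\Delta|\ell_A(y,s)-\ell_A(x,r)|^2\,dy\lesssim\|A-A_0\|_\infty^2,\qquad0<s\le r .
\end{equation}

We now let $s\to0$. By Lebesgue's differentiation theorem, $m_A(y,s)\to k_A(y)/k_0(y)$ for a.e.\ $y$. Fatou's lemma, applied to the real part in \eqref{key}, shows that this limit is nonzero a.e. At any such point, the continuous logarithm $\ell_A(y,s)$ also converges. Call its limit $\Phi(A)(y)$. Then $k_A=e^{\Phi(A)}k_0$, and $\Phi(A)$ is real if $A$ is. By Fatou's lemma, \eqref{key} holds with $\Phi(A)$ in place of $\ell_A(\cdot,s)$. This is the asserted BMO bound.

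It remains to prove holomorphy. For fixed $(x,r)$, the number $|m_A(x,r)|$ is bounded on $\mathcal U$, by Proposition \ref{exist}(i). By Lemma \ref{BC}, $\ell_A(x,r)$ is then bounded for $\|A-A_0\|_\infty<\epsilon$. In view of \eqref{key}, the holomorphic maps $A\mapsto\ell_A(\cdot,s)\in L^2(\Delta)$ are bounded, uniformly in $s\le r$. For each $A$ they converge a.e., hence weakly, to $\Phi(A)$. By Vitali's theorem on complex lines, $\Phi$ is weakly holomorphic, and so holomorphic, with values in $L^2(\Delta)$. Finally, $\Phi$ is bounded in BMO, and its pairings with the atoms of the Hardy space $H^1$ are holomorphic. These atoms form a norming set for BMO, so $\Phi$ is holomorphic with values in BMO.
\end{proof}

\section{Proof of Theorem 1.1}

We take $A_0=I$, so that $h_0=t$ and $k_0=1$, and we compute the differential of $\Phi$.

\begin{lemma}\label{diff}
For every bounded $t$-independent matrix $B$,
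\[
D\Phi(I)B=B_{n+1,n+1}+\sum_{j=1}^nR_jB_{j,n+1}\qquad\text{in }\BMO .
\]
\end{lemma}

\begin{proof}
For small $\zeta\in\mathbb C$, let $h^\zeta,k^\zeta,\Phi^\zeta$ be the objects associated with $I+\zeta B$. By Proposition \ref{exist}(i) and \eqref{L2}, there is $N$ such that
\begin{equation}\label{poly}
\|\nabla h^\zeta\|_{0,R}+\|k^\zeta\|_{L^2(\Delta(0,R))}\lesssim R^N,\qquad R\ge1,
\end{equation}
uniformly in $\zeta$. The map $\zeta\mapsto k^\zeta$ is holomorphic in the sense of distributions, hence in $L^2_{\rm loc}$ by \eqref{poly}. We saw above that $\zeta\mapsto\Phi^\zeta$ is holomorphic in $L^2_{\rm loc}$. Since $k^\zeta=e^{\Phi^\zeta}$ and $\Phi^0=0$, the two derivatives at $\zeta=0$ coincide, as one sees along a sequence for which both difference quotients converge a.e. Call this derivative $\dot\Phi$. By the Schwarz lemma, $(k^\zeta-1)/\zeta$ also obeys a bound of the form \eqref{poly}.

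Let $\hat f\in C_0^\infty(\rn\setminus\{0\})$, and put $u(\cdot,t):=e^{-t\Lambda}f$. This function is harmonic, and it decays with its derivatives faster than any power of $|(x,t)|$. By \eqref{poly} and a cutoff argument, we may use $u$ in the definition of $k^\zeta$. For the same reason $\iint\nabla h^\zeta\cdot\nabla u=0$, because $h^\zeta$ has zero trace. Since $\int f=0$, we obtain
\[
\int_{\rn}\frac{k^\zeta-1}{\zeta}\,f=-\frac1\zeta\iint_{\reu}(I+\zeta B)\nabla h^\zeta\cdot\nabla u=-\iint_{\reu}B\nabla h^\zeta\cdot\nabla u .
\]
Let $\zeta\to0$, so that $\nabla h^\zeta\to e_{n+1}$ in $L^2$ on bounded sets. We have $\int_0^\infty\partial_tu\,dt=-f$ and $\int_0^\infty\partial_ju\,dt=R_jf$ for $j\le n$. As $B$ is independent of $t$,
\[
\int_{\rn}\dot\Phi f=\int_{\rn}B_{n+1,n+1}\,f-\sum_{j=1}^n\int_{\rn}B_{j,n+1}\,R_jf .
\]
The Riesz transforms are antisymmetric, and these functions $f$ are dense in $H^1$. The lemma follows.
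\end{proof}

Theorem \ref{T3} and the Cauchy estimates give $\|D\Phi(I+B)-D\Phi(I)\|\lesssim\|B\|_\infty$ for small $B$. Therefore, for small $\rho$,
\begin{equation}\label{rem}
B\mapsto\Phi(I+B)-D\Phi(I)B\quad\text{has Lipschitz constant at most $C\rho$ on }\{\|B\|_\infty\le\rho\}.
\end{equation}

To prove (i), let $X$ be the space of real bounded matrices
\[
B=\begin{pmatrix}0&b\\ b^T&a\end{pmatrix},\qquad a:\rn\to\R,\quad b:\rn\to\rn .
\]
Let $Y$ be real BMO, and put $\mathcal G(B):=\Phi(I+B)$. By Lemma \ref{diff}, the differential of $\mathcal G$ at $0$ is $\mathcal TB=a+\sum_jR_jb_j$. By Theorem \ref{FSthm}, $\mathcal T$ satisfies the hypothesis of Lemma \ref{graves}, with $M=M(n)$. Fix $\rho$ so small that $C\rho\le1/(2M)$ in \eqref{rem}. If $\|\phi\|_{\BMO}\le\rho/(2M)$, then Lemma \ref{graves} provides $B\in X$ with
\[
\Phi(I+B)=\phi+\text{const},\qquad\|B\|_\infty\le2M\|\phi\|_{\BMO}.
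\]
The matrix $A=I+B$ is real and symmetric, and $h_A$ is its positive null solution. After multiplying $h_A$ by a positive constant, we have $k_A=e^\phi$.

To prove (ii), let $X$ consist of the pairs $(B,g)$, where $B$ is any real bounded matrix and $g\in L^\infty(\rn)$ is real. Let $Y$ be the product of two copies of real BMO, and put
\[
\mathcal G(B,g):=\big(\Phi(I+B),\ \Phi(I+B^T)+g\big).
\]
The differential at $0$ is
\[
\mathcal T(B,g)=\Big(B_{n+1,n+1}+\sum_{j}R_jB_{j,n+1},\ \ B_{n+1,n+1}+\sum_{j}R_jB_{n+1,j}+g\Big).
\]
Use Theorem \ref{FSthm} to write $\phi=a+\sum R_jb_j$ and $\phi^*=a^*+\sum R_jb_j^*$. A preimage of $(\phi,\phi^*)$, with controlled norm, is given by
\[
B_{n+1,n+1}=a,\qquad B_{j,n+1}=b_j,\qquad B_{n+1,j}=b_j^*,\qquad g=a^*-a,
\]
with all other entries zero. Lemma \ref{graves} applies as before. It gives $A=I+B$ for which, after normalization, $k_A=e^\phi$ and $k_{A^T}=e^{\phi^*-g}$, with $g$ bounded. \qed

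\section{Proof of Theorem 1.2}

\noindent{\bf Part 1: the case $n\ge2$.} We first find the local dimension of harmonic measure above a point of differentiability.

\begin{lemma}\label{tangent}
Let $\varphi$ be Lipschitz on $\rn$, and differentiable at $x_0$. Then
\[
\lim_{j\to\infty}\frac{\log\omega_{A_\varphi}(\Delta(x_0,2^{-j}))}{\log2^{-j}}=n .
\]
\end{lemma}

\begin{proof}
Let $h:=h_{A_\varphi}$. For $r>0$, set
\[
\varphi_r(x):=\frac{\varphi(x_0+rx)-\varphi(x_0)}{r},\qquad h^r(x,t):=\frac{h(x_0+rx,rt)}{h(x_0,r)} .
\]
Then $h^r$ is a positive null solution for $A_{\varphi_r}$, and $h^r(0,1)=1$. These matrices are elliptic uniformly in $r$. By Harnack's inequality, the Carleson estimate and boundary H\"older continuity \cite{CFMS}, the family $\{h^r\}$ is precompact for locally uniform convergence on $\overline{\reu}$.

Let $g$ be a limit along a sequence $r\to0$. By hypothesis, $\varphi_r$ converges locally uniformly to a linear function $l$. The functions $h^r(x,t-\varphi_r(x))$ are harmonic above the graph of $\varphi_r$. Hence $g(x,t-l(x))$ is harmonic in the half-space $\{t>l(x)\}$. It is nonnegative and vanishes continuously on the boundary, so it is a multiple of $t-l(x)$. Since $g(0,1)=1$, we get $g(x,t)=t$.

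It follows that $h(x_0,r/2)/h(x_0,r)\to1/2$ as $r\to0$. Thus $h(x_0,2^{-j})=2^{-j+o(j)}$, and the lemma follows from \eqref{cfms}.
\end{proof}

Let $S$ be the set in Theorem \ref{UDS}, and put $d(x):=\operatorname{dist}(x,S)$. Since $S$ has upper Minkowski dimension one and $n\ge2$,
\[
|\{d<r\}|\le Cr^{n-5/4}\le Cr^{3/4},\qquad0<r\le1 .
\]
Therefore $f:=d^{-1/2}1_{\{d<1\}}$ is integrable. Define $w:=(\mathcal Mf)^{1/2}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. By the theorem of Coifman and Rochberg \cite{CR}, $w\in A_1$. As $\mathcal Mf\ge f$ a.e.,
\begin{equation}\label{wbig}
w\ge r^{-1/4}\quad\text{a.e.\ in }\Delta(x,r),\qquad\text{for all }x\in S,\ 0<r<1 .
\end{equation}

Suppose that $w^s$ is comparable to $k_{A_\varphi}$, for some $s\ne0$ and some Lipschitz $\varphi$. By Theorem \ref{UDS}, $\varphi$ is differentiable at some $x_0\in S$. By \eqref{wbig}, for all $r<1$,
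\[
\omega_{A_\varphi}(\Delta(x_0,r))\ge c\,r^{n-s/4}\ \text{ if }s>0,\qquad
\omega_{A_\varphi}(\Delta(x_0,r))\le C\,r^{n+|s|/4}\ \text{ if }s<0 .
\]
Either bound contradicts Lemma \ref{tangent}.

Finally, $\log w\in\BMO$. For small $s>0$, Theorem \ref{T1} gives a real symmetric $A$ with $k_A=w^s$ and $\|A-I\|_\infty\le Cs\|\log w\|_{\BMO}$. This completes the proof of (i).

\medskip
\noindent{\bf Part 2: the case $n=1$.} Every real $\beta\in L^\infty(\R)$ is the derivative of a Lipschitz function $\varphi$, and $A_\varphi$ is a polynomial in $\beta$. For small real $\beta,g\in L^\infty(\R)$, put
\[
\mathcal G(\beta,g):=\Phi(A_\varphi)+g .
\]
By Lemma \ref{diff}, the differential at $0$ is $\mathcal T(\beta,g)=-R_1\beta+g$. By Theorem \ref{FSthm}, it satisfies the hypothesis of Lemma \ref{graves}. By \eqref{rem}, $\mathcal G-\mathcal T$ has Lipschitz constant $O(\rho)$ on the ball of radius $\rho$. So, for small $\phi$, Lemma \ref{graves} gives $(\beta,g)$, of norm at most $C\|\phi\|_{\BMO}$, such that $k_{A_\varphi}$ is a constant multiple of $e^{\phi-g}$. \qed

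\begin{remark}
The obstruction is already visible in Calder\'on's commutator. By Lemma \ref{diff}, the derivative of $\Phi(A_{s\varphi})$ at $s=0$ is $\Lambda\varphi=[\Lambda,\varphi]1$. For $n\ge2$, the function $\log w$ of Part 1 is not of the form $a+\Lambda\varphi$ with $a$ bounded and $\varphi$ Lipschitz. In other words, the vector field $b$ in Theorem \ref{FSthm} cannot in general be chosen curl-free.

To see this, let $\eta\in C_0^\infty(\Delta(0,1))$ be even and nonnegative, with integral one, and put $\eta_t:=t^{-n}\eta(\cdot/t)$. The kernel $K:=-\Lambda\dv(x\eta)$ is even, has integral zero, and is $O(|x|^{-n-2})$ at infinity. If $\varphi$ is differentiable at $x_0\in S$, then dominated convergence gives, as $t\to0$,
\[
t\partial_t(\eta_t*\Lambda\varphi)(x_0)=\int K(y)\,\frac{\varphi(x_0-ty)-\varphi(x_0)+t\nabla\varphi(x_0)\cdot y}{t}\,dy\longrightarrow0 .
\]
Hence $\eta_t*(a+\Lambda\varphi)(x_0)=o(\log1/t)$. But $\eta_t*\log w(x_0)\ge\frac14\log(1/t)$, by \eqref{wbig}.
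\end{remark}

\begin{remark}\label{Rplane}
For $n=1$, the Poisson kernels of real symmetric $t$-independent matrices are exactly the $RH_2$ weights. This is a restatement of classical results. Necessity is \cite{JK}. Conversely, given $w\in RH_2$, put $W(x):=\int_0^xw$ and $v:=1/(w\circ W^{-1})$. A change of variables shows that $v\in A_2$. By \cite{HS,HMW,K1}, there is a conformal map $F$ of the upper half-plane onto the region above a Lipschitz graph $\varphi$, with $F(\infty)=\infty$, such that $\re F'$ is comparable to $v$ on $\R$. Then $\Psi:=\re F\circ W$ is bi-Lipschitz on $\R$. The pullback of the Laplacian under $(x,t)\mapsto(\Psi(x),t+\varphi(\Psi(x)))$ is symmetric and $t$-independent, and its elliptic measure is $dW=w\,dx$.
\end{remark}

\end{document}
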